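\documentclass{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Compact Lorentzian Einstein--Weyl spaces with parallel spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compact non-closed Lorentzian Einstein--Weyl manifolds with weighted parallel spinors are constructed in every dimension $\geq 3$. Every compact Riemannian manifold with a real Killing spinor gives one. In dimensions $3,4,5$ and in all even dimensions $\geq 8$, every holonomy algebra that is possible locally is realized on a compact manifold. In the remaining dimensions, the holonomy algebras are classified under a dynamical condition on the wave fronts, which holds for the manifolds constructed. The screen holonomy is then trivial, except for $G_2$ in dimension $9$.
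\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the global theory of supersymmetric Einstein--Weyl spaces, i.e., of Lorentzian Einstein--Weyl manifolds with a weighted parallel spinor. As for any special holonomy, the local classification leads to two questions: do compact examples exist, and which holonomy algebras do they have?

In Riemannian signature compactness is very restrictive. Moroianu \cite{Mor} proved that a compact Weyl manifold with a parallel spinor of weight zero is closed, i.e., its connection is locally a Levi-Civita connection. Closed Weyl structures with special holonomy on compact manifolds are studied in \cite{BFM,Kou,MN}.

In Lorentzian signature there are many non-closed local solutions. In dimension $3$ they are given by the dispersionless Kadomtsev--Petviashvili (dKP) equation \cite{DMT}. Meessen, Ort\'in and Palomo-Lozano \cite{MOP} described them in dimensions $4$ and $6$, and further solutions were found in \cite{DP}. Using the classification \cite{Dik}, Dikarev and Galaev \cite{DG} determined the possible holonomy algebras. In dimension $n+2$ these are algebras $\g^\h$, labelled by the holonomy algebras $\h\subset\so(n)$ of Riemannian manifolds with parallel spinors. These works are local. Global results such as \cite{AGK,MZ} concern Levi-Civita connections. We do not know of an earlier compact non-closed example of dimension greater than $3$, and for $n\geq2$ the higher-dimensional dKP equation has no periodic solution that would give one on a torus.

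We show that compact non-closed examples exist in all dimensions, and that their holonomy depends on the parity of the dimension. For even $n\geq 6$ every algebra $\g^\h$ occurs. For all $n$ we obtain $\h=0$, and for $n=7$ we obtain $\h=G_2$. These examples are \emph{dilating}: the scale does not return to itself along loops in the wave fronts. We prove that no other algebra occurs for a compact dilating space. Whether a non-dilating space can realize another algebra, in dimension $6$ or in an odd dimension $\geq7$, is left open.

The basic examples are modelled on the Riemannian Einstein--Weyl structures on circle bundles of Pedersen and Swann \cite{PS}. Their spinors come from B\"ar's cone construction \cite{Bar}. The idea of producing holonomy by a polynomial twisting form over a flat screen is taken from the local theory of Lorentzian metrics \cite{FF,Gal}.

In Section \ref{s1} we recall the local results and state the classification. In Section \ref{s2} we compute the Einstein--Weyl equation for a class of Walker metrics. Sections \ref{s3} and \ref{s4} contain the constructions. In Section \ref{s5} we prove integral formulas, and in Section \ref{s6} we use them to obtain the obstructions.

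\section{Supersymmetric Einstein--Weyl spaces}\label{s1}

Let $(M,c,\nabla)$ be a connected Weyl manifold of signature $(1,n+1)$, $n\geq1$. Compact manifolds have no boundary. For $g\in c$ we write
\[
\nabla_XY=\nabla^g_XY+\omega(X)Y+\omega(Y)X-g(X,Y)\omega^\sharp .
\]
Replacing $g$ by $e^{2\sigma}g$ replaces $\omega$ by $\omega-d\sigma$. The structure is \emph{closed} if $d\omega=0$. It is \emph{Einstein--Weyl} if the symmetric part $\Ric^s$ of the Ricci tensor of $\nabla$ is proportional to $g$.

Fix a Witt basis $p,e_1,\dots,e_n,q$ of $\R^{1,n+1}$. The stabilizer of $p$ in $\so(1,n+1)$ is $\so(n)\ltimes\R^n$. Put
\[
a=\frac{4-n}{2},\qquad \xi={\rm diag}\Big(\frac n2,1,\dots,1,a\Big),\qquad
\g^\h=\R\xi\oplus\h\ltimes\R^n\subset\mathfrak{co}(1,n+1).
\]
In the notation of \cite{DG}, $\g^\h=\g^{n-2,\h}$. We normalize the weights of spinors as in that paper. The spinors annihilated by $\R^n$ form the spinor module $\Delta_n$ of $\so(n)$, and $\xi$ acts trivially on $\Delta_n$ exactly when the weight is $n-2$.

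We call $\h\subset\so(n)$ \emph{spinorial} if it is a direct sum of algebras $\su(m)$, $\spp(m)$, $G_2$, $\spin(7)$ acting in the standard way on mutually orthogonal subspaces. The zero algebra is allowed. By \cite{Wang}, these are the holonomy algebras of Riemannian manifolds with parallel spinors.

\begin{thA}[{\cite[Th.~3, Cor.~1]{DG}}]
If a non-closed Lorentzian Einstein--Weyl spin manifold has a non-zero weighted parallel spinor, then the weight is $n-2$, and the holonomy algebra is $\g^\h$ with $\h$ spinorial.
\end{thA}

Following \cite{MOP}, we call an Einstein--Weyl spin manifold with a non-zero parallel spinor of weight $n-2$ \emph{supersymmetric}. In the non-closed case, the Dirac current spans a parallel null line bundle $\ell$. The leaves of $\ell^\bot$ are the \emph{wave fronts}, and $E=\ell^\bot/\ell$ is the \emph{screen bundle}.

Let $L$ be the line bundle in which the lengths of vectors take their values. A tensor has \emph{weight} $k$ if its norm is a section of $L^k$, i.e., is multiplied by $e^{k\sigma}$ when $g$ is replaced by $e^{2\sigma}g$. Scalars of weight $-n-2$ are densities and can be integrated. The \emph{screen connection} is the metric connection induced on $E\otimes L^{-1}$. Its holonomy algebra is $\h$.

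Since the holonomy group fixes the spinor, there are parallel isomorphisms
\begin{equation}\label{weights}
|\ell|\cong L^{n/2},\qquad |TM/\ell^\bot|\cong L^{a}.
\end{equation}
Along the wave fronts, $\nabla$ induces on $TM/\ell^\bot$ the flat Bott connection. Hence, for $n\neq4$, the bundle $L$ is flat along the wave fronts, and the linear holonomy of a wave front is, up to sign, the $a$-th power of the holonomy of $L$. For $n=4$ flatness is an additional condition, cf.\ the six-dimensional solutions in \cite{MOP}.

We call the space \emph{dilating} if $L$ is flat along the wave fronts, and the wave fronts on which $L$ has non-trivial holonomy are dense in $M$. For $n\ne4$ this just means that the leaves with hyperbolic holonomy are dense.

If $L$ is flat along the wave fronts, then so is $\ell$, and the following result applies.

\begin{thB}[{\cite[Th.~5]{DG}}]
Suppose that $R(X,Y)\ell=0$ for all $X,Y\in\ell^\bot$. Then locally there are coordinates $v,x^1,\dots,x^n,u$ and a metric $g\in c$ such that $\ell=\R\partial_v$ and
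\begin{equation}\label{walker}
g=2dvdu+h+H(du)^2,\qquad h=h_{ij}(x,u)dx^idx^j,\qquad \omega=fdu .
\end{equation}
\end{thB}

The main result of the paper is the following.

\begin{theorem}\label{main}
Let $\h\subset\so(n)$ be spinorial. There exists a compact non-closed dilating supersymmetric Einstein--Weyl manifold with the holonomy algebra $\g^\h$ if and only if one of the following holds:
\begin{itemize}
\item $\h=0$;
\item $n=7$ and $\h=G_2$;
\item $n$ is even and $n\geq6$.
\end{itemize}
\end{theorem}

For $n\leq3$ the only spinorial algebra is zero. Thus Theorems A and \ref{main} give an unconditional statement.

\begin{cor}
In dimensions $3,4,5$ and in all even dimensions $\geq8$, the holonomy algebras of compact non-closed supersymmetric Einstein--Weyl manifolds are exactly the algebras $\g^\h$ with $\h$ spinorial.
\end{cor}

\section{The Einstein--Weyl equation}\label{s2}

Let $(C,h)$ be a Ricci-flat Riemannian manifold of dimension $n$, and let $A$ be a 1-form on $C$. Put $B=dA$, $h(JX,Y)=B(X,Y)$ and $|B|^2=\sum_{i,j}B_{ij}^2$. On an open subset of $\R\times C\times\R$ consider
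\begin{equation}\label{ansatz}
g=2dvdu+h+2Adu+H(du)^2,\qquad \omega=fdu,\qquad f=\tfrac1nH_v .
\end{equation}
For a vector field $X$ on $C$ put
\[
V=\partial_v,\qquad \tilde X=X-A(X)V,\qquad Q=\partial_u-\tfrac12HV .
\]
If $X_1,\dots,X_n$ is $h$-orthonormal, then $V,\tilde X_1,\dots,\tilde X_n,Q$ is a Witt frame. With $\Delta=\dv\grad$, let
\[
\tilde\Delta H=\Delta_hH-2A(\grad_hH_v)-(\dv_hA)H_v+|A|^2H_{vv}.
\]

\begin{lemma}\label{local}
In the above frame, the connection form of \eqref{ansatz} takes values in $\R\xi\oplus\so(n)\ltimes\R^n$, and the screen connection is $\nabla^h+\frac12J\,du$. The structure is Einstein--Weyl if and only if $\dv_hB=0$ and
\begin{equation}\label{EW}
2H_{uv}-HH_{vv}+\frac{n-2}{n}H_v^2+\tilde\Delta H=\frac12|B|^2 .
\end{equation}
In that case $\Ric^s=-f_vg$. If $f_v\neq0$ at some point, then the holonomy algebra contains $\R\xi\ltimes\R^n$.
\end{lemma}

{\bf Proof.} The brackets are
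\[
[\tilde X,\tilde Y]=\widetilde{[X,Y]}-B(X,Y)V,\quad [V,\tilde X]=0,\quad [V,Q]=-\tfrac n2fV,\quad [\tilde X,Q]=-\tfrac12\tilde X(H)V .
\]
The Koszul formula gives
\begin{gather*}
\nabla V=\tfrac n2f\,du\otimes V,\qquad \nabla_V\tilde X=\nabla_VQ=0,\qquad
\nabla_{\tilde X}\tilde Y=\widetilde{\nabla^h_XY}-\big(\tfrac12B+fh\big)(X,Y)V,\\
\nabla_{\tilde X}Q=\tfrac12\widetilde{JX}+f\tilde X,\qquad
\nabla_Q\tilde X=\nabla_{\tilde X}Q+\tfrac12\tilde X(H)V,\qquad
\nabla_QQ=afQ-\tfrac12\textstyle\sum_i\tilde X_i(H)\tilde X_i .
\end{gather*}
This proves the first statement. From these formulas we obtain
\begin{gather*}
\Ric^s(V,V)=\Ric^s(V,\tilde X)=0,\qquad \Ric^s(V,Q)=-f_v,\qquad \Ric^s(\tilde X,\tilde Y)=-f_vh(X,Y),\\
\Ric^s(\tilde X,Q)=\tfrac12\textstyle\sum_i(\nabla^h_{X_i}B)(X,X_i),\qquad
\Ric^s(Q,Q)=\tfrac14|B|^2-\tfrac12\tilde\Delta H-nQ(f)-\tfrac{n(n-2)}2f^2 .
\end{gather*}
The equation $\Ric^s(Q,Q)=0$ is \eqref{EW}. Finally,
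\[
R(V,\tilde X)V=0,\qquad R(V,\tilde X)\tilde Y=-f_vh(X,Y)V,\qquad R(V,\tilde X)Q=f_v\tilde X,
\]
and $R(V,Q)\equiv f_v\xi$ modulo $\R^n$. This gives the last statement. \qed

For $A=0$ and flat $h$, \eqref{EW} is the higher-dimensional dKP equation. If $H$ is periodic in all variables, then integration over a period gives $(n-1)\int H_v^2=0$. So for $n\geq2$ periodic solutions define closed structures.

\section{Compact spaces from Killing spinors}\label{s3}

Let $G$ be a three-dimensional Lie group with a left-invariant coframe satisfying
\begin{equation}\label{MC}
d\theta=-a\,\eta\wedge\theta,\qquad d\zeta=a\,\eta\wedge\zeta,\qquad d\eta=2\zeta\wedge\theta .
\end{equation}
For $n\neq4$ we take $G={\rm PSL}(2,\R)$, and for $n=4$ we take the Heisenberg group. Let $N=\Gamma\backslash G$, where $\Gamma$ is a torsion-free cocompact lattice.

For $n\ne4$, $N$ is the unit tangent bundle of a closed hyperbolic surface, and the vector field dual to $\eta$ generates the geodesic flow up to a constant time change. For $n=4$ this vector field is central. In both cases its closed orbits are dense in $N$.

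Let $(S,g_S)$ be a compact connected oriented Riemannian manifold of dimension $n-1$ whose cone
\[
C=\R_+\times S,\qquad h=dr^2+r^2g_S,
\]
is Ricci-flat. For a 1-form $\beta$ and a function $k$ on $S$, define a Weyl structure on the compact manifold $M=N\times S$ by
\begin{equation}\label{global}
g=2\theta(\zeta+\beta)+\eta^2+g_S+k\theta^2,\qquad \omega=\eta .
\end{equation}
It is non-closed by \eqref{MC}. Let $A=r^{n/2}\beta$, and define $B$ and $J$ as in Section \ref{s2}.

\begin{lemma}\label{constr}
Suppose that $\dv_hA=0$, $\dv_hB=0$ and
\begin{equation}\label{eqk}
\Delta_Sk+2(n-1)(n-4)k=\big(\tfrac12|B|^2-2n|A|^2\big)\big|_{r=1}.
\end{equation}
Then \eqref{global} satisfies $\Ric^s=-2g$. Its screen bundle is the pull-back of $TC|_{r=1}$, with the connection
\begin{equation}\label{screen}
\nabla^h+\tfrac12J|_{r=1}\,\theta .
\end{equation}
Its holonomy algebra is $\g^\h$, where $\h$ is the holonomy algebra of \eqref{screen}. If $C$ is spin, then the parallel spinors of weight $n-2$ on $M$ are in bijection with the spinors parallel for \eqref{screen}. If there is a non-zero one, then the space is dilating.
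\end{lemma}

{\bf Proof.} The forms
\[
\theta=r^{-a}du,\qquad \eta=\frac{dr}r+2z\,du,\qquad \zeta=r^a(dz-az^2du)
\]
satisfy \eqref{MC}. By Lie's theorem, each point of $N$ has a neighbourhood with such coordinates $u,r,z$. Put $v=r^2z$. Then
\[
r^2g=2dvdu+h+2Adu+H(du)^2,\qquad H=\frac{nv^2}{r^2}+H_0,\qquad H_0=r^{n-2}k .
\]
The 1-form corresponding to $r^2g$ is
\[
\eta-\frac{dr}r=\frac{2v}{r^2}du=\frac1nH_v\,du .
\]
So the structure has the form \eqref{ansatz}, with $f_v=2/r^2$.

We check \eqref{EW}. We have $A(\partial_r)=0$, $\dv_hA=0$ and $\Delta_hr^{-2}=(8-2n)r^{-4}$. The coefficient of $v^2/r^4$ in \eqref{EW} is therefore
\[
-2n^2+4n(n-2)+n(8-2n)=0 .
\]
The remaining terms give
\[
\Delta_hH_0-\frac{2n}{r^2}H_0+\frac{2n}{r^2}|A|^2=\frac12|B|^2 .
\]
Both sides are homogeneous of degree $n-4$ in $r$, and
\[
\Delta_hH_0=r^{n-4}\big(\Delta_Sk+2(n-2)^2k\big).
\]
Since $2(n-2)^2-2n=2(n-1)(n-4)$, this is \eqref{eqk}. Lemma \ref{local} gives $\Ric^s=-2g$.

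Let $V_0$ be the global vector field on $N$ dual to $\zeta$. Locally $V_0=r^{n/2}\partial_v$. The oriented Witt frames of $g$ with first vector $V_0$, multiplied by $\exp(\R\xi)$, form a global reduction of the frame bundle to the connected group with the Lie algebra $\R\xi\oplus\so(n)\ltimes\R^n$. The frames of Lemma \ref{local} belong to it, because multiplication by $\exp((\log r)\xi)$ turns them into Witt frames of $g$ starting with $V_0$. Hence $\nabla$ preserves this reduction.

The screen bundle is $\R\oplus TS$, where the first summand is dual to $\eta$ and corresponds to the radial direction of $C$. This identification does not depend on the coordinates. The connection $\nabla^h$ on $\R\oplus TS$ is pulled back from $S$. The endomorphism $J$ is homogeneous of degree $n/2-2=-a$, so $J\,du=J|_{r=1}\theta$. This proves \eqref{screen}, and Lemma \ref{local} gives the holonomy algebra.

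A spin structure on $C$ induces one on the screen bundle, and hence on $M$. A parallel spinor is annihilated by $\R^n$, so it takes values in $\Delta_n$. In weight $n-2$ the algebra $\R\xi\ltimes\R^n$ acts trivially on $\Delta_n$. This gives the stated bijection.

The wave fronts are the leaves of $\ker\theta$, and $d\omega$ vanishes on them. A closed orbit of the vector field dual to $\eta$ lies in a wave front, and the integral of $\omega$ over it is non-zero. So the space is dilating. \qed

Taking $\beta=0$ and $k=0$, we obtain the following theorem.

\begin{theorem}\label{cones}
Suppose that the cone $C$ over a compact manifold $S$ of dimension $n-1$ has a non-zero parallel spinor. Then
\[
M=N\times S,\qquad g=2\theta\zeta+\eta^2+g_S,\qquad \omega=\eta
\]
is a compact non-closed dilating supersymmetric Einstein--Weyl manifold. Its holonomy algebra is $\g^\h$, where $\h$ is the holonomy algebra of $C$. The spaces of parallel spinors on $M$ and on $C$ have the same dimension.
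\end{theorem}

By \cite{Bar}, for $n\geq3$ the assumption means that $S$, suitably scaled, has a real Killing spinor with non-zero Killing number. So the theorem applies to all compact simply connected Sasaki--Einstein and 3-Sasakian manifolds, to strict nearly K\"ahler 6-manifolds, and to nearly parallel $G_2$-manifolds.

\begin{ex}\label{ex1}
The unit sphere $S=S^{n-1}$, or a point if $n=1$, gives $\h=0$ in every dimension. For $n=1$ this is a left-invariant structure on ${\rm PSL}(2,\R)$, given by the dKP solution $H=v^2/r^2$; we claim no novelty in this case. For $n=2$ the spinors have weight zero, so the theorem of \cite{Mor} fails in Lorentzian signature. The nearly K\"ahler manifold $S=S^3\times S^3$ gives $n=7$ and $\h=G_2$.
\end{ex}

The Ricci tensor in these examples is non-degenerate. A compact Riemannian Einstein--Weyl manifold with zero scalar curvature is closed \cite{Gau}. The next example shows that this also fails for supersymmetric Lorentzian spaces. It uses a hyperbolic toral automorphism, as in \cite{MN}.

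\begin{ex}
In \eqref{ansatz} take $n=6$, $C=\R^6$, $A=0$ and
\[
H=6x_2v-2x_2^4,\qquad \omega=x_2\,du .
\]
Then \eqref{EW} holds, $\Ric^s=0$ and $d\omega\neq0$. Let $\lambda=(3+\sqrt5)/2$. The map
\[
\gamma(v,x,u)=(\lambda^3v,\lambda x,\lambda^{-1}u)
\]
multiplies $g$ by $\lambda^2$ and preserves $\omega$. It also preserves a lattice of translations of the $(x_1,u)$-plane. The quotient of the set $\{(v,x_2,\dots,x_6)\neq0\}$ by this lattice and $\gamma$ is a $T^2$-bundle over $S^1\times S^5$. The translations preserve the frame of Lemma \ref{local}, and $\gamma$ multiplies it by $\exp((\log\lambda)\xi)$. Hence all spinors from $\Delta_6$ descend to parallel spinors on this compact 8-manifold.
\end{ex}

\section{Holonomy in even dimensions}\label{s4}

Now we take the flat cone $C=\R^n\setminus\{0\}$ and produce the holonomy by the form $\beta$. We identify $\so(n)$ with $\Lambda^2\R^n$.

\begin{lemma}\label{poly}
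Let $\h\subset\so(n)$ be spinorial and let $d\geq1$. There is a closed and coclosed 2-form $B$ on $\R^n$, with homogeneous polynomial coefficients of degree $d$, whose values lie in $\h$ and generate $\h$.
\end{lemma}

{\bf Proof.} We claim that $\h$ is generated by subalgebras $\mathfrak s_j\cong\su(2)$ with the following two properties. Each $\mathfrak s_j$ is the space of self-dual 2-forms on an oriented 4-dimensional subspace $W_j\subset\R^n$. There are 2-planes $\Pi_j\subset W_j$ whose sum is direct. It is enough to check this for each irreducible summand.

For $\su(m)$, take $W_j=\mathbb Ce_j\oplus\mathbb Ce_{j+1}$ and $\Pi_j=\mathbb Ce_j$, $1\leq j<m$.

For $\spp(m)$, write $\R^{4m}=\mathbb H\otimes\R^m$ and
\[
\spp(m)=({\rm Im}\,\mathbb H\otimes{\rm Sym}^2\R^m)\oplus\so(m).
\]
Choose a basis $v_1,\dots,v_m$ of pairwise non-orthogonal unit vectors. Let $P_j$ be the orthogonal projection onto $\R v_j$, and put $\mathfrak s_j={\rm Im}\,\mathbb H\otimes P_j$, $W_j=\mathbb H\otimes v_j$. The planes $\Pi_j\subset W_j$ may be chosen arbitrarily. We have
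\[
[{\bf i}\otimes P_j,{\bf j}\otimes P_l]={\bf k}\otimes(P_jP_l+P_lP_j),
\]
and the operators $P_jP_l+P_lP_j$ span ${\rm Sym}^2\R^m$. So the $\mathfrak s_j$ generate ${\rm Im}\,\mathbb H\otimes{\rm Sym}^2\R^m$, whose brackets give $\so(m)$.

For $G_2$ and $\spin(7)$, start with the above data for the maximal subalgebras $\su(3)\subset G_2$ and $\su(4)\subset\spin(7)$. The planes chosen so far span a subspace of codimension $3$, respectively $2$. Add the image of $(\mathfrak s_1,W_1,\Pi_1)$ under a generic element of the group $G_2$, respectively ${\rm Spin}(7)$. These groups are transitive on 2-planes, so the sum of the planes remains direct. Their Lie algebras are simple, so the new subalgebra is not contained in $\su(3)$, respectively $\su(4)$. By maximality, the claim follows.

Let $z_j$ and $w_j$ be the orthogonal projections onto $\Pi_j$ and $W_j\cap\Pi_j^\bot$, where these planes are identified isometrically with $\mathbb C$. Choose the identifications so that the real and imaginary parts of $dz_j\wedge dw_j$ lie in $\mathfrak s_j$. These two forms generate $\mathfrak s_j$. Put
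\[
B={\rm Re}\sum_jz_j^d\,dz_j\wedge dw_j .
\]
This form is closed. It is coclosed since $\langle dz_j,dz_j\rangle=\langle dz_j,dw_j\rangle=0$ for the complex bilinear product. The linear forms $z_j,\bar z_j$ are independent, hence so are their $d$-th powers. Therefore the span of the values of $B$ contains the real and imaginary parts of every $dz_j\wedge dw_j$. \qed

\begin{theorem}\label{even}
Let $n\geq6$ be even and let $\h\subset\so(n)$ be spinorial. Then $N\times S^{n-1}$ carries a real-analytic non-closed dilating supersymmetric Einstein--Weyl structure with the holonomy algebra $\g^\h$.
\end{theorem}

{\bf Proof.} Take $B$ from Lemma \ref{poly} with $d=n/2-2\geq1$, and put
\[
A=\frac2n\,\iota_{r\partial_r}B .
\]
Then $dA=B$ and $A(\partial_r)=0$, so $A=r^{n/2}\beta$ for a 1-form $\beta$ on $S^{n-1}$. Since $B$ is skew and coclosed, $\dv A=0$.

The right-hand side of \eqref{eqk} is the restriction of an even polynomial. So it is a finite sum of spherical harmonics of even degrees $j$. On these, $\Delta_S$ has the eigenvalues $-j(j+n-2)$. The values of $j(j+n-2)$ for the consecutive even numbers $j=n-4$ and $j=n-2$ satisfy
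\[
2(n-3)(n-4)<2(n-1)(n-4)<2(n-2)^2 .
\]
Hence \eqref{eqk} has a polynomial solution $k$, and Lemma \ref{constr} applies.

The connection \eqref{screen} is now the connection on the trivial bundle $\R^n$ with the connection form $\frac12J(x)\theta$, $x\in S^{n-1}$. This form is $\h$-valued. So the holonomy algebra is contained in $\h$, and the constant $\h$-invariant spinors are parallel.

In the coordinates of Lemma \ref{constr}, the curvature of the screen connection on the pair $(r\partial_r,\partial_u)$ equals $\frac d2J$. Parallel transport along $S^{n-1}$ is trivial. By the Ambrose--Singer theorem, the holonomy algebra contains $J(x)$ for all $x\in S^{n-1}$. Thus it equals $\h$. \qed

Example \ref{ex1} and Theorem \ref{even} prove the existence part of Theorem \ref{main}.

\section{Integral formulas}\label{s5}

In this section $M$ is a compact non-closed supersymmetric Einstein--Weyl manifold, and $L$ is flat along the wave fronts. We cover $M$ by finitely many charts \eqref{walker} and call the level sets of $u$ in them \emph{plaques}. The local metrics $g$ are parallel along the plaques, so on overlaps they differ by factors that are locally constant on plaques. Their volume form is $dv\,du\,{\rm vol}_h$.

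Put $V=\partial_v$. For vector fields $X,Y$ depending only on $x$, on a plaque we have
\begin{equation}\label{plaque}
\nabla_XY=\nabla^h_XY-b(X,Y)V,\qquad b=\tfrac12\partial_uh+fh,\qquad \nabla_VX=\nabla_XV=\nabla_VV=0 .
\end{equation}
For each $u$, the metric $h$ has a local parallel spinor. So it is Ricci-flat, and hence real-analytic \cite{DK}. We denote its curvature tensor by $R^h$.

A measurable tensor field on the screen bundle will be called \emph{basic} if it is independent of $v$ in the charts. Boundedness refers to a fixed global metric in $c$.

Choose a global smooth complement of $\ell$ in $\ell^\bot$. In a chart it consists of the vectors $\hat X=X+\mu(X)V$, where the 1-form $\mu$ may depend on $v$. Taking $\ell$-components with respect to this complement, we obtain global tensors $\alpha$, $K$ and $D$:
\[
(\nabla_V\hat X)_\ell=\alpha(X)V,\qquad (\nabla_{\hat X}\hat Y)_\ell=K(X,Y)V,\qquad \big(R(\hat X,\hat Y)\hat Z\big)_\ell=D(X,Y,Z)V .
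\]
By \eqref{plaque}, $\alpha=\partial_v\mu$ and $K=\nabla^h\mu+\mu\otimes\alpha-b$. Therefore
\begin{equation}\label{dK}
\partial_vK=\nabla^h\alpha+\mu\otimes\partial_v\alpha+\alpha\otimes\alpha-f_vh .
\end{equation}
Similarly, modulo \emph{trace terms} $\rho(X)h(Y,Z)-\rho(Y)h(X,Z)$, where $\rho$ is a 1-form,
\[
D(X,Y,Z)\equiv-\mu\big(R^h(X,Y)Z\big)-\tfrac12(\nabla^h_X\partial_uh)(Y,Z)+\tfrac12(\nabla^h_Y\partial_uh)(X,Z).
\]
Since $h$ does not depend on $v$, this gives
\begin{equation}\label{dD}
\partial_vD\equiv-\alpha\circ R^h\quad\text{modulo trace terms}.
\end{equation}

\begin{lemma}\label{integral}
Let $Z$ be a bounded basic screen vector field of weight $-n-1$.
\begin{itemize}
\item[(a)] Suppose that $\int_M\alpha(Z)=0$, and that $\dv_hZ\geq\varphi\geq0$ on each plaque in the sense of distributions, where $\varphi$ is a measurable density. Then $\varphi=0$ almost everywhere.
\item[(b)] Suppose that $Z=\dv_hT$, where $T$ is a bounded basic symmetric trace-free tensor of weight $-n$ that is uniformly Lipschitz on plaques. Then $\int_M\alpha(Z)=0$.
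\item[(c)] Suppose that $n=4$ and that $Z=0$ almost everywhere on the set $\{R^h=0\}$. Then $\int_M\alpha(Z)=0$.
\end{itemize}
\end{lemma}

{\bf Proof.} For a screen vector field $Y$ of weight $-n-1$, the lift $\hat Y$ is a global vector density tangent to the wave fronts. Its divergence is
\begin{equation}\label{divhat}
\dv\hat Y=\dv_hY+\mu(\partial_vY)+\alpha(Y).
\end{equation}

(a) By \eqref{divhat}, $\dv\hat Z\geq\varphi+\alpha(Z)$ on each plaque. Test this against a partition of unity subordinate to the charts, integrate over $u$, and sum. The left-hand side gives zero, so $\int_M\varphi\leq0$.

(b) Apply \eqref{divhat} to $Y=T(\alpha,\cdot)$. Using \eqref{dK} and the fact that $T$ is basic and trace-free, we get
\[
\dv\big(\hat Y-\langle T,K\rangle V\big)=\alpha(\dv_hT).
\]
The expression in brackets is a global vector density, so the integral vanishes.

(c) In dimension $4$, a Ricci-flat curvature tensor satisfies
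\[
\sum_{i,j,k}R_{ijkl}R_{ijkm}=\tfrac14|R|^2\delta_{lm}.
\]
For $\varepsilon>0$, let $U_\varepsilon=\{|R^h|>\varepsilon|Z|^{2/5}\}$. This set is independent of $v$ and of the choice of the metric, since both sides have weight $-2$. Define
\[
\Phi=|R^h|^{-2}\,h\big(R^h(\cdot,\cdot)\cdot,Z\big)\ \text{ on } U_\varepsilon,\qquad \Phi=0\ \text{ elsewhere}.
\]
The tensor $\Phi$ is bounded, basic and orthogonal to the trace terms. By \eqref{dD}, the divergence of the global vector density $\langle\Phi,D\rangle V$ equals $-\frac14\alpha(Z)$ on $U_\varepsilon$ and zero elsewhere. Hence $\int_{U_\varepsilon}\alpha(Z)=0$. It remains to let $\varepsilon\to0$. \qed

\section{Obstructions}\label{s6}

To use Lemma \ref{integral} we need a subharmonic function determined by the germ of a Ricci-flat metric. We obtain it from the distance to the singularities of the analytic continuation of the metric.

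Let $x$ be a point of a Ricci-flat Riemannian manifold $C$ of dimension $m$. Consider a finite chain of Ricci-flat manifolds with a Lipschitz curve in each of them. Suppose that the first curve starts at $x\in C$, and that the germ of the metric at the end of each curve is identified isometrically with the germ at the beginning of the next one. The chain has a Cartan development $\gamma:[0,l]\to T_xC$, and we call it a \emph{continuation along} $\gamma$.

An analytic metric germ is determined by the covariant derivatives of its curvature at the base point. By an open-and-closed argument, the germs obtained along a continuation therefore depend only on $\gamma$.

Let $\delta(x)\in(0,\infty]$ be the infimum of the lengths of the Lipschitz curves in $T_xC$ along which there is no continuation. It depends only on the germ at $x$, and it is at least the radius of any compact ball around $x$. Concatenation of curves shows that, on a connected manifold, $\delta$ is either identically infinite or finite and 1-Lipschitz.

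\begin{lemma}\label{delta}
If $m\leq n$, then $\psi=\delta^{-n}$ satisfies $\Delta\psi\geq2n\,\psi^{1+2/n}$ in the viscosity sense.
\end{lemma}

{\bf Proof.} We use Calabi's barrier argument \cite{Cal}. We may assume that $\delta$ is finite. A curve from $x$ without continuation must leave every small ball around $x$. Hence, for small $\varepsilon$, there is a point $y$ with $d(x,y)=\varepsilon$ and $\delta(y)=\delta(x)-\varepsilon$.

Repeat this step at $y$. The resulting broken geodesic has no corner, since otherwise a shortcut would contradict the Lipschitz property. Every curve shorter than $\delta(x)$ admits a continuation. So for each $l<\delta(x)$ we obtain a continuation along a geodesic $\gamma:[0,l]\to C'$ with
\[
\delta(\gamma(t))=\delta(x)-t .
\]
Here $C'$ is a thin tube glued from the chain. The geodesic can be prolonged with the same property, so it has no conjugate points.

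For $y$ near $x$, let $\rho(y)$ be the length of the geodesic close to $\gamma$ that joins $y$ to $\gamma(l)$. Then $\delta\leq\rho+\delta(x)-l$, with equality at $x$. Moreover $|d\rho|=1$, and $\Delta\rho(x)\leq(m-1)/l$ by the Laplacian comparison theorem. Thus $(\rho+\delta(x)-l)^{-n}$ is a smooth lower barrier for $\psi$ at $x$. As $l\to\delta(x)$, the resulting lower bound for its Laplacian tends to
\[
n(n+2-m)\,\delta(x)^{-n-2}\geq2n\,\psi(x)^{1+2/n}. \qed
\]

\begin{theorem}\label{obstr}
Let $M$ be a compact non-closed dilating supersymmetric Einstein--Weyl manifold with the holonomy algebra $\g^\h$. Suppose that $n=4$, or that $\h$ acts reducibly on $\R^n$. Then the metrics $h$ in \eqref{walker} are flat. If, moreover, $n=4$ or $n$ is odd, then $\h=0$.
\end{theorem}

{\bf Proof.} We may assume that $\h\neq0$, so $n\geq4$. If $n=4$, put $E_1=E$. If $n\geq5$, choose a non-trivial irreducible summand of $\R^n$. The holonomy group permutes these summands. After passing to a finite cover, which is still dilating, we get a parallel decomposition
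\[
E=E_1\oplus E_2,\qquad n_2\geq1,
\]
where $n_i$ is the rank of $E_i$ and $E_1$ corresponds to the chosen summand. On each plaque, $h$ is then a product $h^1+h^2$ of Ricci-flat metrics. The preimage of $E_2$ in $\ell^\bot$ is parallel, hence integrable. So there are local coordinates $x'$, smooth in $u$, such that $h^1=h^1(x',u)$.

\smallskip
{\it Step 1. The metrics $h^1$ are flat.}

The function $\delta$ of the germ of $h^1$ has weight $1$, and it is bounded below because $M$ is compact. Hence $\psi=\delta^{-n}$ is bounded, has weight $-n$, depends only on $(x',u)$, and is uniformly Lipschitz on plaques.

Suppose that the curvature $R^1$ of $h^1$ is not identically zero. We show that $\psi>0$ on an open set. Since $M$ is dilating, there are a point $x$ with $R^1(x)\neq0$ and a loop at $x$, inside the wave front, along which parallel transport multiplies $L$ by some $\kappa>1$.

By \eqref{weights}, the holonomy map of this loop is a contraction of a small transversal if $n\geq5$, since then $a<0$. If $n=4$, it preserves the smooth transverse measure $|du|$, which is globally defined for a suitable normalization of $u$. In both cases, starting at any point $y$ of a small transversal, we can follow the loop indefinitely inside the wave front of $y$. The endpoints of the laps stay in a region where $|R^1|$ is bounded below, and each lap multiplies $L$ by a factor of at least $(1+\kappa)/2$.

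Now measure this path with the metric $h^1$ continued from $y$ through the plaques. The lengths of the laps decrease geometrically, and the curvature at their endpoints tends to infinity. So the development is a curve of finite length along which there is no continuation. Thus $\delta(y)<\infty$, and $\psi>0$ near $x$.

To ensure measurability, replace $\psi$ by its upper semicontinuous envelope on $M$. The envelope still depends only on $(x',u)$ and is uniformly Lipschitz on plaques. By the Arzel\`a--Ascoli theorem and the stability of viscosity subsolutions, it still satisfies the inequality of Lemma \ref{delta} on each plaque. Finally, set $\psi=0$ on the wave fronts where $R^1$ vanishes identically. These form a closed saturated set not containing $x$.

Viscosity subsolutions of this inequality are distributional subsolutions \cite{Ish}. So $Z=\grad_h\psi$ satisfies
\[
\dv_hZ\geq2n\,\psi^{1+2/n}.
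\]
If $n\geq5$, then $Z=\dv_hT$ for the trace-free tensor
\begin{equation}\label{T}
T=\psi\Big(h^1-\frac{n_1}{n_2}h^2\Big),
\end{equation}
and Lemma \ref{integral}(b) applies. If $n=4$, then by analyticity $R^h\neq0$ almost everywhere on each wave front where it does not vanish identically, and Lemma \ref{integral}(c) applies. In both cases Lemma \ref{integral}(a) gives $\psi=0$ almost everywhere. This is a contradiction.

Since the summand was arbitrary, the metrics $h$ are flat.

\smallskip
{\it Step 2. The remaining curvature is harmonic.}

By Step 1, the curvature of the screen connection on $E_1$ has the form $P\wedge du$, where $P$ is a 1-form along the wave fronts with values in $\h$. In a chart \eqref{walker}, the screen connection is that of the Levi-Civita connection of $g$. Its coefficients do not depend on $v$ and have no $dv$-component, so $P(V)=0$. The symmetries of the curvature of $g$ give
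\begin{equation}\label{cyc}
h(P(X)Y,Z)+h(P(Y)Z,X)+h(P(Z)X,Y)=0 .
\end{equation}
Taking $X\in E_2$ and $Y,Z\in E_1$, we get $P(E_2)=0$. By the second Bianchi identity, $P$ is closed along the wave fronts. So in flat coordinates $x'$ on a plaque, $P$ is the differential of an $\h$-valued function $B(x')$.

Viewed as a 2-form, $B$ is closed by \eqref{cyc}. Let $s\neq0$ be an $\h$-invariant spinor. In the identity $\sum_ke_k\cdot P(e_k)\cdot s=0$, the 3-form part vanishes by \eqref{cyc}. Hence the vector part $\sum_kP(e_k)e_k$ vanishes as well, i.e., $B$ is coclosed. Thus $B$ has harmonic coefficients.

Consequently the derivatives $P_j=(\nabla^h)^jP$ are harmonic and depend only on $(x',u)$. By \eqref{weights}, $P_j$ has weight
\[
-1-a-j=\frac{n-6}2-j .
\]

\smallskip
{\it Step 3. If $n=4$ or $n$ is odd, then $P=0$.}

We use the following consequence of the dilating condition: a continuous section of $L^k$, $k\neq0$, that is parallel along the wave fronts vanishes identically.

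Let $n$ be odd and $j=(n-5)/2$. Then $P_j$ has weight $-\frac12$. The smooth function $\psi=|P_j|^{2n}$ has weight $-n$, and
\[
\Delta_h\psi\geq2n|P_j|^{2n-2}|P_{j+1}|^2 .
\]
By Lemma \ref{integral}(a),(b), applied to the tensor \eqref{T}, the right-hand side vanishes. Hence $|P_j|$ is parallel along the wave fronts, and so $P_j=0$. If $j>0$, then $|P_{j-1}|$ is parallel along the wave fronts, and so on. All the weights that occur are half-integers, hence non-zero. We conclude that $P=0$.

Let $n=4$. The tensor
\[
T(X,Y)=\langle\nabla^h_XP,\nabla^h_YP\rangle-\tfrac14|P_1|^2h(X,Y)
\]
is basic and trace-free, and it has weight $-4$. Since $P$ is harmonic,
\[
\dv_hT=\tfrac14\grad_h|P_1|^2,\qquad \dv_h\dv_hT=\tfrac12|P_2|^2 .
\]
Lemma \ref{integral}(a),(b) gives $P_2=0$. The weights of $P_1$ and $P$ are $-2$ and $-1$, so again $P_1=0$ and then $P=0$.

In both cases the screen connection on $E_1$ is flat. This contradicts the choice of $E_1$, and therefore $\h=0$. \qed

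\medskip
{\bf Proof of Theorem \ref{main}.} The examples are given by Example \ref{ex1} and Theorem \ref{even}. Conversely, let a compact non-closed dilating space have the holonomy algebra $\g^\h$ with $\h\neq0$. Then $n\geq4$, and $n\neq4$ by Theorem \ref{obstr}. If $n$ is odd, then $\h$ is irreducible by the same theorem. The only non-zero irreducible spinorial algebra in odd dimension is $G_2\subset\so(7)$. \qed

\medskip
We end by comparing the local and the global pictures. Locally, the screen may be any Riemannian manifold with a parallel spinor \cite{DG}. On a compact dilating space, Theorem \ref{obstr} forces the screen to be flat as soon as its holonomy is reducible. This resembles Kourganoff's theorem \cite{Kou} on Riemannian similarity structures, which however allows a flat factor next to a curved one. Reducible holonomy can then come only from the tensor $P$, whose weight $(n-6)/2$ is a non-negative integer exactly when $n\geq6$ is even. This is the reason for the parity in Theorem \ref{main}, and it shows that the flat screens of Section \ref{s4} cannot be avoided among dilating spaces.

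\end{document}
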